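\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{A Converse to the Potential Method for\\ Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate pure equilibria of weighted congestion games are usually obtained
by minimizing an approximate potential. We prove that, up to an absolute
constant, no other method can do better. Take any class of monotone cost
functions, increasing or decreasing, that is closed under rescaling of the
load. If all games with these costs have $\alpha$-approximate equilibria, then
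one explicit, parameter-free function is an approximate potential for all of
them, with factor at most $\min\{4\alpha,\,1+O(\alpha-1)\}$. This determines the
existence threshold of every such class, and also its distance from $1$, up to
constant factors. For these classes it is a quantitative form of the
characterization of exact equilibria by Harks and Klimm
[Math.\ Oper.\ Res., 2012].

As applications we obtain tight bounds for all real powers and for capped
queueing delays. For concave costs we lower the best known factor from $3/2$ to
$(1+\sqrt3)/2\approx1.366$, prove that this is exactly the limit of potential
functions, and construct games without $1.28$-approximate equilibria. A version
of the converse also holds for every set of nondecreasing costs that contains
a linear function.

The lower bounds come from one construction, which turns a small local gain on
a resource into a finite game with no approximate equilibrium.
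\end{abstract}

\section{Introduction}\label{sec:intro}

In a weighted congestion game each player selects a set of resources, and the
cost of a resource depends on the total weight of its users. Increasing costs
describe delays in routing and scheduling. Decreasing costs describe the
sharing of an expense. When all weights are equal, Rosenthal's potential
function~\cite{Ros73} shows that a pure Nash equilibrium exists. With unequal
weights this fails, and one asks for an \emph{$\alpha$-approximate equilibrium}:
an outcome in which nobody can reduce her cost by a factor larger than $\alpha$.

The basic question is how the smallest achievable $\alpha$ depends on the cost
functions. For unrestricted strategy sets, the known positive answers come from
\emph{approximate potentials}, that is, functions that decrease whenever a
player improves by a factor larger than $\alpha$. Giannakopoulos and
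Po\c{c}as~\cite{GP23} organized this approach into a black box that applies to
general costs. Their conditions are sufficient, and say nothing about how far
the resulting bound is from the truth.

There is a reason to expect a gap. A potential excludes every cycle of
improving moves, while existence needs only one stable outcome. An improvement
cycle therefore rules out potentials, but it leaves open that an equilibrium
lies elsewhere. In this paper we show that the gap is at most a constant
factor, simultaneously for all classes of monotone costs that are closed under
rescaling.

\subsection{Related Work}

Exact equilibria are well understood. They exist for affine
costs~\cite{FKS05}, and Harks and Klimm~\cite{HK12} proved that a set of
continuous cost functions guarantees their existence only if it consists of
affine functions, or of functions $ae^{\lambda x}+b$ with a common rate
$\lambda$. Both families admit weighted potentials~\cite{HKM11}. So for
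$\alpha=1$, existence and potentials go together.

For $\alpha>1$, most work concerns polynomials of degree $d$ with nonnegative
coefficients. Hansknecht, Klimm and Skopalik~\cite{HKS14} gave a potential with
factor $d+1$, and Caragiannis and Fanelli~\cite{CF21} one with factor $d$. The
best published nonexistence bound is $\Omega(\sqrt d/\log d)$, due to
Christodoulou et al.~\cite{CGGPW23}. That paper also has nearly tight bounds for
arbitrary nondecreasing costs in terms of the number of players. Siialov,
Suzdaltsev and Zhukov~\cite{SSZ26} study a different regime, with bounded
weights, a fixed set of resources and a growing population.

For nondecreasing concave costs, the factor $3/2$ was stated in~\cite{HKS14}.
The framework of~\cite{GP23} gives, for each $\lambda\in[3/2,2]$, a
$\lambda$-approximate equilibrium whose social cost is within
$\lambda/(\lambda-1)$ of the optimum. It also improves the bounds of Chen and
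Roughgarden~\cite{CR09} for fair cost sharing.

Tight bounds that hold class by class are familiar for the price of
anarchy~\cite{Rou03,BGR14}. We are not aware of an earlier result of this kind
for the existence of approximate equilibria.

\subsection{Our Results and Techniques}

For a class $\CC$ of cost functions, let $\alpha^*(\CC)$ be the threshold for
the existence of approximate equilibria, and $\pi^*(\CC)$ the threshold for the
existence of approximate potentials. To a resource with cost $c$, used by a set
$I$ of players of total weight $w_I$, we assign the potential
\begin{equation}\label{eq:potential}
 \phi_c(I)=\int_0^{w_I}c(t)\,dt+\sum_{i\in I}
 \Big(w_ic(w_i)-\int_0^{w_i}c(t)\,dt\Big)^{+}.
\end{equation}
Its approximation factor $\Lambda(\CC)$ is given by an elementary two-variable
expression (Definition~\ref{def:factor}). Our main result,
Theorem~\ref{th:main}, states that
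\[
 \alpha^*\;\le\;\pi^*\;\le\;\Lambda\;\le\;
 \min\{4\alpha^*,\;1+1000(\alpha^*-1)\}
\]
for every class of monotone functions that is closed under rescaling of the
load. No continuity or convexity is needed, and the class may mix increasing
and decreasing functions. We have not optimized the constants.

In particular, existence implies both convergence and efficiency. If
$\alpha$-approximate equilibria always exist, then every sequence of
$4\alpha$-improving moves terminates, and some $4\alpha$-approximate equilibrium
costs at most $8\alpha$ times the optimum. Table~\ref{tab:results} lists
applications.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{llll}
\toprule
Cost functions & Previous work & Our results & \\
\midrule
Monotone, closed under rescaling & upper bounds~\cite{HKS14,GP23}
 & $\alpha^*-1=\Theta(\Lambda-1)$ & Thm.~\ref{th:main}\\
$x^p$, real $p>-1$ & 
 & $\alpha^*-1=\Theta\big(|p(p-1)|/(p+1)\big)$ & Thm.~\ref{th:powers}\\
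Polynomials of degree $d$ & $\tilde\Omega(\sqrt d)\le\alpha^*\le d$~\cite{CGGPW23,CF21}
 & $\alpha^*\ge d-2\ln d$ & Sec.~\ref{sec:powers}\\
Concave & $\pi^*\le3/2$~\cite{HKS14,GP23}
 & $1.28\le\alpha^*\le\pi^*=(1+\sqrt3)/2$ & Thm.~\ref{th:concave}\\
M/M/1 delay capped at $\kappa$ &
 & $\alpha^*\sim\pi^*\sim\kappa/\ln\kappa$ & Thm.~\ref{th:capped}\\
Nondecreasing, including $x$ &
 & $\Lambda\le(\alpha^*)^{O(1)}$ & Thm.~\ref{th:mixtures}\\
\bottomrule
\end{tabular}
\caption{Thresholds for approximate equilibria ($\alpha^*$) and approximate
potentials ($\pi^*$). $\Lambda$ is the factor of the
potential~\eqref{eq:potential}.}
\label{tab:results}
\end{table}

The potential~\eqref{eq:potential} has close relatives. It has the form
``integral plus correction'' of~\cite{GP23}, with the tuned correction
$\xi w_ic(w_i)$ replaced by a canonical one. For monomials it is the function
$\Phi_{\mathbf 1}$ of~\cite{CF21}, and for decreasing costs it is the integral
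of Beckmann et al.~\cite{BMW56}. Our contribution is the converse.

To prove it we arrange players with two strategies in layers of geometrically
changing weight. Each layer is forced to copy the choice of the preceding ones.
If this happens with any slack, then the stakes can grow from layer to layer,
until a late layer is strong enough to force the first ones to do the opposite
(Lemma~\ref{lem:relay}). The main difficulty is that a player must be forced
whatever the later players do. For increasing costs, a later player who moves
too early congests the resources that an earlier player should join. We let
the same later player be a heavy user of other resources of the earlier player,
so that her early move also vacates something. The second effect always
compensates for the first (Lemma~\ref{lem:order}). The building blocks, namely
mirrored pairs of resources and a heavy player facing light ones, come
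from~\cite{HK12,HKS14,CGGPW23}.

The results have limits. We do not know whether $\alpha^*=\pi^*$, even for
concave costs. Our games use many players and a wide range of weights. Finally,
some hypothesis on the class is necessary for a bound on $\Lambda$: the single
function $e^x$ has $\alpha^*=1$ and $\Lambda=\infty$.

\section{Model and Notation}\label{sec:model}

A \emph{weighted congestion game} has finitely many players and resources.
Player $i$ has a weight $w_i>0$ and a family of strategies, each a set of
resources. Resource $e$ has a cost function $c_e:(0,\infty)\to(0,\infty)$. In a
profile $s$, the \emph{load} $x_e(s)$ is the total weight of the users of $e$.
Player $i$ pays $C_i(s)=\sum_{e\in s_i}c_e(x_e(s))$, and the social cost is
$\sum_iw_iC_i(s)$. We write $w_I=\sum_{i\in I}w_i$ and $t^+=\max\{t,0\}$. When
$c$ is clear from the context, $F(x)=\int_0^xc(t)\,dt$.

Let $\alpha\ge1$. A move from $s_i$ to $s_i'$ is \emph{$\alpha$-improving} if
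$C_i(s)>\alpha C_i(s_i',s_{-i})$. A profile with no such move is an
\emph{$\alpha$-equilibrium}. It is an \emph{$(\alpha,\beta)$-equilibrium} if, in
addition, its social cost is at most $\beta$ times the minimum. An
\emph{$\alpha$-potential} is a function on profiles that strictly decreases
with every $\alpha$-improving move. One exists if and only if these moves form
no cycle.

\subsection{Classes of Cost Functions}

A game is \emph{over} a set $\CC$ of functions if each $c_e$ is a positive
multiple of a member of $\CC$. Allowing sums of such multiples changes nothing,
because a resource can be split into one resource per summand. Define
\begin{align*}
 \alpha^*(\CC)&=\inf\{\alpha\ge1:\text{every game over $\CC$ has an $\alpha$-equilibrium}\},\\
 \pi^*(\CC)&=\inf\{\alpha\ge1:\text{every game over $\CC$ has an $\alpha$-potential}\},
\end{align*}
with $\inf\emptyset=\infty$. Clearly $\alpha^*\le\pi^*$.

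The set $\CC$ is \emph{dilation-closed} if $c\in\CC$ implies that
$x\mapsto c(x/u)$ is in $\CC$ for every $u>0$. This says that resources may have
arbitrary capacities. A \emph{monotone class} is a dilation-closed set each of
whose members is nondecreasing or nonincreasing. We write $[c]$ for the set of
all dilations of $c$.

\section{The Main Tool}\label{sec:tool}

We first recall the potential method, in a special case
of~\cite[Lemma~1]{GP23}.

\begin{lemma}[Potential Method]\label{lem:potential}
Suppose that each resource $e$ has a set function $\phi_e$ with
$\phi_e(\emptyset)=0$ and
\[
 1\le\frac{\phi_e(I\cup\{i\})-\phi_e(I)}{w_i\,c_e(w_I+w_i)}\le\alpha
 \qquad\text{for all } I \text{ and } i\notin I.
\]
Then the game has an $\alpha$-potential. If also
$0<\beta_1\le\phi_e(I)/(w_Ic_e(w_I))\le\beta_2$ for all $e$ and
$I\ne\emptyset$, then it has an $(\alpha,\beta_2/\beta_1)$-equilibrium.
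\end{lemma}
\begin{proof}
Let $\Phi(s)$ be the sum of the $\phi_e$, each evaluated on the users of $e$. A
move of player $i$ changes $\Phi$ by at most
$w_i(\alpha C_i(s_i',s_{-i})-C_i(s))$. Under the second hypothesis, $\Phi$ lies
between $\beta_1$ and $\beta_2$ times the social cost, so any minimizer of
$\Phi$ has the stated properties.
\end{proof}

\begin{definition}[Factor of the Potential]\label{def:factor}
For a monotone $c$ and $0<w\le z$, let
\[
 R_c(w,z)=\frac{F(z)-F(z-w)+\big(wc(w)-F(w)\big)^+}{w\,c(z)},
 \qquad \Lambda(c)=\frac{\sup R_c}{\inf R_c}.
\]
If $F$ is infinite, put $\Lambda(c)=\infty$. Let
$\Lambda(\CC)=\sup_{c\in\CC}\Lambda(c)$.
\end{definition}

For the potential~\eqref{eq:potential}, the first ratio in
Lemma~\ref{lem:potential} equals $R_c(w_i,w_I+w_i)$. Dividing $\phi_c$ by
$\inf R_c$ therefore gives $\pi^*(\CC)\le\Lambda(\CC)$.

We turn to the converse. In our games every player chooses a bit, apart from
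players with a single strategy who only supply a fixed load.

\begin{definition}[Links]
A \emph{link} is given by a cost function $c$, a \emph{base load} $b\ge0$ (zero
unless stated), and two disjoint sets $U,V$ of players, called its
\emph{sides}. It consists of two resources $e_0,e_1$ with cost $c$, each
carrying a fixed load $b$. A player who chooses bit $s$ uses $e_s$ if she is in
$U$, and $e_{1-s}$ if she is in $V$.
\end{definition}

Thus two players on the same side share a resource when their bits agree, and
two players on opposite sides share one when their bits differ. Flipping all
bits preserves all costs. For a given player and fixed bits of the others, we
write $C(0)$ and $C(1)$ for her two possible costs.

\begin{definition}[Chains and Relays]
Fix integers $k,n\ge1$ and a real $Q>0$. For each $m\in\mathbb Z$,
\emph{layer}~$m$ consists of $k$ numbered players of weight $Q^m$.
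\emph{Block}~$0$ is a finite set of links among layers $-n,\dots,n$. Block $m$
is obtained from it by shifting the players by $m$ layers, multiplying the base
loads by $Q^m$, and replacing each cost $c(x)$ by $Q^{-m}c(x/Q^m)$. The
infinite game formed by all blocks is a \emph{chain}. It is an
\emph{$\alpha$-relay} if every player of layer $0$ has $C(0)>\alpha C(1)$ in
every profile in which all negative layers choose $1$.
\end{definition}

\begin{lemma}[Relay Lemma]\label{lem:relay}
If there is an $\alpha$-relay over a monotone class $\CC$, then some finite game
over $\CC$ has no $\alpha$-equilibrium.
\end{lemma}
\begin{proof}
The construction has three large parameters $T,D,M$, chosen in this order. The
constants $K_0,K_1,K_2,\kappa,\kappa'$ below depend on none of them.

\emph{Amplification.} The relay condition is a finite set of strict
inequalities. Hence there are $g>1$ and $\eta>0$ such that, after multiplying
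the costs of each block $m$ by $g^m$, every player of layer $m$ has
\begin{equation}\label{eq:margin}
 C(0)-\alpha C(1)\ge\eta g^mQ^{-m}
\end{equation}
whenever the $2n$ preceding layers choose $1$. The same holds with the two bits
exchanged. Keep only blocks $1-n,\dots,T+n$ and layers $1-2n,\dots,T+2n$. The
players of layers $1,\dots,T$ retain all their links. Call the players of
layers $1-2n,\dots,0$ \emph{inputs}. Their costs are at most a constant $K_0$.
Take $M$ disjoint copies of this game, and add one player of weight $D$, the
\emph{switch}.

In the relay, $C(0)$ and $C(1)$ are sums of the same functions at different
loads. So there are $c\in\CC$ and $0<p<q$ such that the larger value
$c_{\rm hi}$ and the smaller value $c_{\rm lo}$ among $c(p),c(q)$ satisfy
$c_{\rm hi}>\alpha c_{\rm lo}$.

\emph{The switch controls the inputs.} Partition the inputs into teams of total
weight at most $pD/q$. For $D$ large and $M\ge D$, greedy packing needs only
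$O(M/D)$ teams. Join each team to the switch by a link with cost
$\kappa c(qx/D)$. For a team member, the argument of $c$ is at least $q$ if she
shares a resource with the switch, and at most $p$ otherwise. By monotonicity,
one of her bits costs at least $\kappa c_{\rm hi}$ on this link and the other
at most $\kappa c_{\rm lo}$. Put the team on the side for which the cheap bit
differs from the bit of the switch, and choose $\kappa$ with
$\kappa(c_{\rm hi}-\alpha c_{\rm lo})>\alpha K_0$. Then an input who agrees
with the switch always has an $\alpha$-improving move. For the switch, the
argument of $c$ lies in $[q,q+p]$, so she pays at most $K_1M/D$ on all these
links together.

\emph{Layer $T$ controls the switch.} From the $Mk$ players in the copies of
layer $T$, form disjoint teams of total weight between $2qD/p$ and $3qD/p$. If
$D\ge Q^T$ and $M$ is large, we get $L\ge pMkQ^T/(4qD)$ teams. Join each to the
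switch by a link with base load $D$ and cost $\kappa'Q^{-T}c(px/(2D))$. If the
team is unanimous, the switch sees argument $p$ for one bit and at least $q$
for the other. Put the team on the side for which her cheap bit is the team's
bit. By the bound on $L$, some constant $\kappa'$ satisfies
\[
 L\kappa'Q^{-T}(c_{\rm hi}-\alpha c_{\rm lo})>\alpha K_1M/D.
\]
So if all copies of layer $T$ choose the same bit and the switch does not, she
has an $\alpha$-improving move. All arguments of $c$ on these links lie in
$[p/2,\,p+3q/2]$. Hence a player of layer $T$ pays at most $K_2Q^{-T}$ on her
new link. Choose $T$ with $\eta g^T>\alpha K_2$. Then the left side
of~\eqref{eq:margin} remains positive for layer $T$.

Now suppose that the switch chooses $s$ in an $\alpha$-equilibrium. All inputs
choose $1-s$. By induction, so do layers $1,\dots,T$ of every copy. Then the
switch has an $\alpha$-improving move, a contradiction.
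\end{proof}

The next two lemmas use relays to turn the existence of equilibria into
analytic properties of the costs. In both, $\CC$ is a monotone class, every
game over $\CC$ has an $\alpha$-equilibrium, and $c\in\CC$.

\begin{lemma}[Second Differences]\label{lem:second}
If $c$ is nondecreasing and $0<3h\le z$, then
\[
 |c(z)-2c(z-h)+c(z-2h)|\le3(\alpha-1)\,c(z).
\]
\end{lemma}
\begin{proof}
We claim that for all $u,v>0$ with $u+v\le z$,
\begin{equation}\label{eq:pair}
 u\,c(z)+v\,c(z-u)\le\alpha\,[\,u\,c(z-v)+v\,c(z)\,].
\end{equation}
After a dilation we may assume $v=1$. Take $k=1$ and $Q=u$. Block $0$ is a
single link with cost $c$ and base load $z-u-1$, with the players of layers $0$
and $1$ on opposite sides. Suppose layer $-1$ chooses $1$. In block $-1$, the
player of layer $0$ pays $uc(z)$ for bit $0$ and $uc(z-1)$ for bit $1$. In
block $0$ she pays between $c(z-u)$ and $c(z)$. If~\eqref{eq:pair} failed, this
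chain would be an $\alpha$-relay, contrary to Lemma~\ref{lem:relay}.

It follows that
$u[c(z)-c(z-v)]-v[c(z)-c(z-u)]\le(\alpha-1)(u+v)c(z)$. Apply this with
$(u,v)=(2h,h)$ and with $(u,v)=(h,2h)$.
\end{proof}

Consider filling a resource with one player of weight $w$ and infinitesimal
players of total weight $x$, charging each player her weight times the cost on
arrival. According to whether the heavy player comes first or last, the total
charge is
\[
 A(w,x)=wc(w)+\int_w^{w+x}c(t)\,dt
 \qquad\text{or}\qquad
 B(w,x)=F(x)+wc(w+x).
\]
A potential as in Lemma~\ref{lem:potential} would force $B\le\alpha A$. The key
step is that existence alone forces the same inequality, with no loss in
$\alpha$.

\begin{lemma}[Order of Arrival]\label{lem:order}
Let $w,x>0$. If $c$ is nonincreasing, or if $c$ is nondecreasing and $x\le w$,
then $B(w,x)\le\alpha A(w,x)$. In particular, $F$ is finite.
\end{lemma}
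\begin{proof}
By dilation, let $w=1$. It suffices to treat rational $x$: approximate $x$ from
below if $c$ is nonincreasing, and from above if $c$ is nondecreasing. Fix a
large $n$ and put $\tau=x/n$. Let $P$ be a large integer with $\tau P$
integral, and let the layer size be $k=\tau P^n$.

Block $0$ has one link for every choice of a \emph{heavy} player in layer $0$
and of sets $L_1,\dots,L_n$ of \emph{light} players, where $L_i$ consists of
$\tau P^i$ players of weight $P^{-i}$. Each $L_i$ has total weight $\tau$. The
two cases differ as follows.
\begin{itemize}
\item If $c$ is nonincreasing, then $Q=1/P$, the set $L_i$ lies in layer $i$,
and all players are on the same side.
\item If $c$ is nondecreasing, then $Q=P$, the set $L_i$ lies in layer $-i$,
and the heavy player is on one side and all light players on the other.
\end{itemize}
Every link has cost $c/H$, where $H$ is the number of links of block $0$ with a
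given heavy player.

Fix a player $j$ of layer $0$. We measure the load of a link in units of the
weight of its heavy player. As a heavy player, $j$ pays the average of
$c(\text{load})$ over her $H$ links. For each $i$ she also belongs to the set
$L_i$ of $H\tau P^i$ links, all in one block, whose costs carry the factor
$P^{-i}$. In this \emph{role $i$} she therefore pays $\tau$ times the average
of $c(\text{load})$ over those links.

Assume that all negative layers choose $1$. We show that
\begin{equation}\label{eq:target}
 C(0)\ge B(1,x)-o(1),\qquad C(1)\le A(1,x)+o(1),
\end{equation}
uniformly over all other bits, as first $P\to\infty$ and then $n\to\infty$. (If
$B=\infty$, the first bound means $C(0)\to\infty$.) Then $B>\alpha A$ would give
an $\alpha$-relay, contrary to Lemma~\ref{lem:relay}.

\emph{Nonincreasing costs.} As a heavy player, $j$ pays between $c(1+x)$ and
$c(1)$. In role $i$, the heavy player and the sets $L_1,\dots,L_{i-1}$ lie in
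negative layers. So her load is at least $1+(i-1)\tau$ for bit $1$, and at most
$(n-i+1)\tau$ for bit $0$. Hence
\[
 C(0)\ge c(1+x)+\tau\sum_{i=1}^nc(i\tau),\qquad
 C(1)\le c(1)+\tau\sum_{i=1}^nc(1+(i-1)\tau).
\]
These are Riemann sums of a monotone function, and~\eqref{eq:target} follows.

\emph{Nondecreasing costs.} As a heavy player, $j$ pays $c(1+x)$ for bit $0$
and $c(1)$ for bit $1$. For $i=1,\dots,n$, let $q_i$ be the fraction of layer
$i$ that chooses $0$. Put
\[
 z_i=\tau(q_1+\dots+q_{i-1}),\qquad \zeta=z_{n+1}\le x.
\]
Pick uniformly a link in which $j$ has role $i$. Its heavy player is uniform in
layer $i$, and so chooses $0$ with probability $q_i$. Let $Z$ be the weight of
its light players who lie in layers $1,\dots,i-1$ and choose $0$. This variable
is independent of the heavy player and has mean $z_i$. Each of these layers
contributes an independent sample, without replacement, of size at least
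$\tau P$. So the variance of $Z$ is at most $n\tau/P$, and by Chebyshev's
inequality $|Z-z_i|\le\tau$ except with probability at most $n/(\tau P)$. All
loads are at most $1+x$, so the exceptional links contribute $o(1)$ below.

The load of $j$ on the link satisfies the following bounds.
\[
\begin{array}{c|cc}
 &\text{heavy player chooses }0&\text{heavy player chooses }1\\\hline
 j\text{ chooses }1&\le1+x-Z&\le x\le1\\
 j\text{ chooses }0&>Z&>1
\end{array}
\]
The intervals $[z_i,z_{i+1}]$ have lengths $\tau q_i\le\tau$ and partition
$[0,\zeta]$. Also $\tau\sum_i(1-q_i)=x-\zeta$. So, up to $o(1)$, the total cost
of bit $1$ in roles $1,\dots,n$ is at most
\begin{align*}
 \sum_{i=1}^n\tau q_i\,c\big(1+x-(z_i-\tau)^+\big)+(x-\zeta)c(1)
 &\le\int_0^xc\big(1+x-(t-2\tau)^+\big)\,dt\\
 &\le\int_1^{1+x}c(t)\,dt+2\tau c(1+x).
\end{align*}
Set $c(t)=0$ for $t\le0$. In the same way, up to $o(1)$, the total cost of
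bit $0$ in these roles is at least
\[
 \sum_{i=1}^n\tau q_i\,c(z_i-\tau)+(x-\zeta)c(1)
 \ge\int_0^xc(t-2\tau)\,dt=F(x-2\tau),
\]
where we used $x\le1$. Adding her cost as a heavy player
gives~\eqref{eq:target}.
\end{proof}

We can now prove the converse.

\begin{theorem}\label{th:main}
For every monotone class $\CC$,
\[
 \alpha^*(\CC)\le\pi^*(\CC)\le\Lambda(\CC)\le
 \min\big\{4\alpha^*(\CC),\;1+1000(\alpha^*(\CC)-1)\big\}.
\]
If $\alpha^*=\alpha^*(\CC)$ is finite, then every game over $\CC$ has a
$(4\alpha^*,8\alpha^*)$-equilibrium.
\end{theorem}
\begin{proof}
We have seen the first two inequalities. Assume that $\alpha=\alpha^*$ is
finite, and put $\eps=\alpha-1$. The conclusions of Lemmas~\ref{lem:second}
and~\ref{lem:order} hold for every factor above $\alpha$, hence also for
$\alpha$. Fix $c\in\CC$.

\emph{Nondecreasing costs.} Let $\nu=F(z)-F(z-w)+wc(w)-F(w)$ be the numerator
of $R_c(w,z)$. Clearly $\nu\le2wc(z)$. Since
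$A(z/2,z/2)\le2\int_{z/2}^zc$ and $B(z/2,z/2)\ge zc(z)/2$,
Lemma~\ref{lem:order} gives
\begin{equation}\label{eq:inc}
 F(z)\ge\int_{z/2}^zc(t)\,dt\ge\frac{zc(z)}{4\alpha}.
\end{equation}
If $w\le z/2$, the average of $c$ on $[z-w,z]$ is at least its average on
$[z/2,z]$, so $\nu\ge wc(z)/(2\alpha)$. If $z/2<w<z$, put $x=z-w$. Then
$\nu=A(w,x)-F(x)$, and also $\nu\ge F(z)-F(x)\ge F(x)$. Adding these,
\[
 2\nu\ge A(w,x)\ge B(w,x)/\alpha\ge wc(z)/\alpha.
\]
Finally $R_c(z,z)=1$. Thus $1/(2\alpha)\le R_c\le2$, and $\Lambda(c)\le4\alpha$.

If $\eps\ge1/300$, this already gives $\Lambda(c)-1\le3+4\eps\le1000\eps$.
Otherwise, Lemma~\ref{lem:second} and Lemma~\ref{lem:affine} in the Appendix
give $|R_c-1|\le168\eps$. Then
$\Lambda(c)-1\le336\eps/(1-168\eps)\le1000\eps$.

\emph{Nonincreasing costs.} Here the correction term vanishes, and
$1\le R_c(w,z)\le F(z)/(zc(z))$. Lemma~\ref{lem:order} with $x=w$ gives
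\begin{equation}\label{eq:dec}
 F(w)\le2\alpha\,wc(w).
\end{equation}
So $\lambda=\sup_zF(z)/(zc(z))-1$ is finite, and
$\Lambda(c)\le1+\lambda\le2\alpha$.

To bound $\lambda$ in terms of $\eps$, note that
$yc(y)+yc(2y)\le F(2y)\le2(1+\lambda)yc(2y)$. Hence
$c(y)-c(2y)\le2\lambda c(2y)$, and so $c(w)-c(16w)\le8\lambda c(w)$. Next,
\[
 B(w,x)-A(w,x)=F(w)-wc(w)-\int_x^{x+w}\big(c(t)-c(x+w)\big)\,dt.
\]
The left side is at most $\eps A(w,x)\le\eps(w+x)c(w)$. Therefore
\[
 F(w)-wc(w)\le\eps(w+x)c(w)+w\,[c(x)-c(x+w)].
\]
Average over $x=w,2w,\dots,15w$. The last terms telescope, and we obtain
$F(w)/(wc(w))-1\le16\eps+\frac8{15}\lambda$. Taking the supremum over $w$ gives
$\lambda\le35\eps$.

\emph{Social cost.} For nondecreasing $c$, inequality~\eqref{eq:inc} shows that
$\phi_c(I)/(w_Ic(w_I))$ lies in $[1/(4\alpha),2]$. For nonincreasing $c$ it
lies in $[1,2\alpha]$, by~\eqref{eq:dec}. Use $2\alpha\phi_c$ in the first case
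and $\phi_c$ in the second. Then Lemma~\ref{lem:potential} applies with factor
$4\alpha$, $\beta_1=1/2$ and $\beta_2=4\alpha$.
\end{proof}

If only the order of magnitude of $\alpha^*$ is wanted, it is enough to compare
each cost with its own average.

\begin{corollary}\label{cor:average}
For a monotone class $\CC$, let
\[
 \sigma(\CC)=\sup_{c\in\CC}\ \sup_{z>0}\
 \max\Big\{\frac{zc(z)}{F(z)},\,\frac{F(z)}{zc(z)}\Big\}.
\]
Then $\sigma(\CC)/4\le\alpha^*(\CC)\le\pi^*(\CC)\le\sigma(\CC)$.
\end{corollary}
\begin{proof}
The lower bound follows from~\eqref{eq:inc} and~\eqref{eq:dec}. The average of
$c$ on $[z-w,z]$ lies between $c(z)$ and $F(z)/z$. So the upper bound follows
from Lemma~\ref{lem:potential}, applied to suitable multiples of $F(w_I)$.
\end{proof}

\section{Applications}\label{sec:applications}

Theorem~\ref{th:main} reduces the existence question for a class to a
calculation with its cost functions. Where sharper constants are wanted, one
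can use Lemma~\ref{lem:order} directly or design a relay for the class. We give
examples of each approach.

\subsection{Polynomial and Power Costs}\label{sec:powers}

A single formula describes all powers. It covers large degrees, the
neighbourhoods of the two affine cases $p=0$ and $p=1$, and the approach to fair
cost sharing at $p=-1$.

\begin{theorem}\label{th:powers}
With absolute implied constants,
\[
 \alpha^*([x^p])-1=\Theta\Big(\frac{|p(p-1)|}{p+1}\Big)
 \qquad\text{for all real }p>-1.
\]
For $p\le-1$ the threshold is infinite.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:main} it suffices to estimate $\Lambda$. If $p\le-1$, then
$F=\infty$. If $-1<p\le0$, then $\Lambda=1/(p+1)$. For $p>0$ we have
$R_c(1,1)=1$ and
\[
 R_c(1,2)=\frac{2+(p-1)2^{-p}}{p+1}=1+\frac{(1-p)(1-2^{-p})}{p+1}.
\]
So $\Lambda-1$ is at least $p(1-p)/(2p+2)$ for $p\le1$, and at least $(p-1)/6$
for $p\ge1$. In the other direction, $1/(p+1)\le R_c\le2$. This suffices unless
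$|p(p-1)|\le1/112$. In that case we use that the second difference in
Lemma~\ref{lem:affine} equals $h^2c''(t)$ for some $t\in[h,y]$. The lemma then
applies with $\delta=|p(p-1)|$, and gives $\Lambda-1\le224\,|p(p-1)|$.
\end{proof}

For polynomials of degree $d$, apply Lemma~\ref{lem:order} to $c(t)=t^d$, with
$w=1$ and $(1+x)^{d+1}=d^2$. For $d\ge2$ we have $0<x\le1$, $A=d$ and
$B\ge d^{2d/(d+1)}$. Hence
$\alpha^*\ge d^{(d-1)/(d+1)}\ge d-2\ln d$, and the upper bound $d$
of~\cite{CF21} is asymptotically tight.

\subsection{Concave Costs}

For $c(x)=\min\{x,1\}$ we have $R_c(1,2)=3/2$ and $R_c(1,1)=1$, so the
potential~\eqref{eq:potential} does not improve on the known factor. We get past
$3/2$ with a correction term that is not additive over the players. The result
improves every point of the trade-off curve of~\cite{GP23} in both parameters.

\begin{theorem}\label{th:concave}
For the class of nondecreasing concave costs,
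\[
 1.28\le\alpha^*\le\pi^*=\frac{1+\sqrt3}{2}.
\]
Every game with such costs has a
$\big(\frac{1+\sqrt3}{2},\frac53\big)$-equilibrium.
\end{theorem}
\begin{proof}
\emph{The potential.} A game has finitely many possible loads. Interpolating
linearly through these loads and the origin writes each cost as a nonnegative
combination of functions $\min\{x,b\}$. By splitting resources and rescaling,
it suffices to verify Lemma~\ref{lem:potential} for $c(x)=\min\{x,1\}$. Let
$\alpha=(1+\sqrt3)/2$ and $\theta=\alpha-1=1/(2\alpha)$. Define
\[
 \phi(I)=G(w_I)+\theta\psi(I),\qquad
 G(x)=\int_0^x\min\{\alpha t,1\}\,dt,\qquad
 \psi(I)=\min\Big\{1,\sum_{i\in I}w_i^2\Big\}.
\]
Add a player of weight $w$ to a set of weight $x$. Put $z=x+w$, and write
$\Delta$ for the resulting increments.

If $z\ge1$, then $\Delta G\le w$ and $\Delta\psi\le\min\{1,w^2\}\le w$. If
$z<1$, then $\Delta G\le\alpha w(z-w/2)$ and $\theta\Delta\psi\le\alpha w^2/2$.
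In both cases $\Delta\phi\le\alpha wc(z)$. For the lower bound,
\[
 wc(z)-\Delta G\le\int_x^\infty\big(c(z)-\alpha t\big)^+dt
 =\theta\big((c(z)-\alpha x)^+\big)^2.
\]
If the right side is positive, then $x<1$, and it is at most
\[
 \theta\min\{w^2,(1-x)^2\}\le\theta\min\{w^2,1-x^2\}\le\theta\Delta\psi,
\]
because $\sum_{i\in I}w_i^2\le x^2$. So $\Delta\phi\ge wc(z)$.

The function $G(x)/x^2$ is nonincreasing and $G(x)/x$ is nondecreasing. With
$x=w_I$, it follows that $\phi(I)\ge G(1)\,xc(x)=(1-\theta)xc(x)$. Also
$\phi(I)\le(\alpha/2+\theta)x^2$, and $\phi(I)\le x$ when $x\ge1$. So we can
take $\beta_2/\beta_1=(\alpha/2+\theta)/(1-\theta)<5/3$.

\emph{A chain for the lower bounds.} Fix $x\in(0,1]$ and positive numbers
$a_1,\dots,a_k$ with sum $k$, and let $Q=x/k$. For each player $j$ of layer $0$,
block $0$ has a link with cost $a_j\min\{t,1\}$, with $j$ on one side and all of
layer $1$ on the other. Suppose that layer $-1$ chooses $1$, and that exactly
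$y$ other players of layer $0$ choose $1$. Player $j$ pays $a_j$ in block $0$
for either bit. Her links in block $-1$ have total coefficient $Qk=x$. So
\begin{equation}\label{eq:concave}
 C(0)=a_j+x,\qquad C(1)=a_j+x^2\,\frac{y+1}{k}.
\end{equation}

\emph{Nonexistence.} Take $x=1/2$ and all $a_j=1$. Add to block $0$, for each
pair of players of layer $0$, a link with these two on opposite sides and with
the linear cost $8t/(57k)$. With $r=y/k$, and up to $O(1/k)$,
\[
 C(0)=\tfrac32+\tfrac8{57}(1+r),\qquad
 C(1)=1+\tfrac r4+\tfrac8{57}(2-r).
\]
Then $C(0)-\frac{32}{25}C(1)=\frac1{950}+O(1/k)$ for every $r$. For large $k$
this is a $1.28$-relay, and Lemma~\ref{lem:relay} applies.

\emph{No better potential.} Now let $1\le\alpha<(1+\sqrt3)/2$, so that
$1/\alpha>2(\alpha-1)$. In~\eqref{eq:concave}, without the pair links, take
\[
 x=\frac{k}{\alpha(k+1)},\qquad a_j=2\Big(1-\frac{j}{k+1}\Big).
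\]
For $y=j-1$ we get $C(0)-\alpha C(1)=\frac{a_j}{2}\big(x-2(\alpha-1)\big)$,
which is positive for large $k$. So once a layer has moved from $0$ to $1$, the
next layer can follow by $\alpha$-improving moves in the order $1,\dots,k$,
whatever the later layers do.

Apply the construction of Lemma~\ref{lem:relay} to this chain,
requiring~\eqref{eq:margin} only for these moves. Start with all bits equal to
$0$. By the estimates in that proof, first the inputs, then layers $1,\dots,T$
in order, and finally the switch can move to $1$, and each move is
$\alpha$-improving. By symmetry they can return to $0$ in the same order. This
is a cycle, so the game has no $\alpha$-potential.
\end{proof}

\subsection{Capped Queueing Delays and Cost Shares}

Consider the M/M/1 delay and the fair cost share, each cut off so that its
values vary by a factor of $\kappa$:
\[
 c^{\uparrow}_\kappa(x)=\frac1{\max\{1-x,\,1/\kappa\}},\qquad
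 c^{\downarrow}_\kappa(x)=\frac1{\min\{\max\{x,1\},\,\kappa\}}.
\]
For these costs our bounds agree in the leading constant.

\begin{theorem}\label{th:capped}
As $\kappa\to\infty$, both $\alpha^*$ and $\pi^*$ are $(1+o(1))\kappa/\ln\kappa$
for the class $[c^{\uparrow}_\kappa]$, and $(1+o(1))\ln\kappa$ for the class
$[c^{\downarrow}_\kappa]$.
\end{theorem}
\begin{proof}
For $c^{\uparrow}_\kappa$ and $z\le1-1/\kappa$ we have
$zc(z)/F(z)=(c(z)-1)/\ln c(z)$, which increases with $z$. Beyond this range the
ratio decreases. So $\sigma=(\kappa-1)/\ln\kappa$ in
Corollary~\ref{cor:average}. For the lower bound, let $y=1/\sqrt{\ln\kappa}$
and use Lemma~\ref{lem:order} with $w=1-y$ and $x=y-1/\kappa$. Here
$A=(1-y)/y+\ln(\kappa y)$ and $B\ge(1-y)\kappa$.

For $c^{\downarrow}_\kappa$ we have $\sigma=1+\ln\kappa$, attained at
$z=\kappa$. With $w=\kappa$ and $x=\kappa/\ln\kappa$ we get
$A=1+1/\ln\kappa$ and $B=2+\ln x$.
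\end{proof}

\subsection{Mixtures with Linear Costs}

When linear resources are available, the converse holds without closure under
dilation, at the price of a power. For example, it applies to games that mix
linear costs with one arbitrary nondecreasing function. The two games in the
proof are adapted from~\cite{HK12} and~\cite{CGGPW23}, respectively.

\begin{theorem}\label{th:mixtures}
There is an absolute constant $K$ such that every set $\CC$ of nondecreasing
cost functions that contains $x\mapsto x$ satisfies
\[
 \alpha^*(\CC)\le\pi^*(\CC)\le\Lambda(\CC)\le
 \min\big\{392\,\alpha^*(\CC)^4,\;\alpha^*(\CC)^K\big\}.
\]
\end{theorem}
\begin{proof}
Suppose that every game over $\CC$ has an $\alpha$-equilibrium. Put
$\eps=\alpha-1$, and fix $c\in\CC$ and $z>0$.

First let $0<3h\le z$ and $\gamma=|c(z)-2c(z-h)+c(z-2h)|$, and suppose
$\gamma>0$. Write $m_t=(c(z)-c(z-t))/t$, and choose $\{u,v\}=\{h,2h\}$ so that
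$m_v-m_u=\gamma/(2h)$. Let $\kappa=(m_u+m_v)/2\le c(z)/h$. Take two players of
weights $u$ and $v$. Put them on the same side of a link with cost $c$ and base
load $z-3h$, and on opposite sides of a link with cost $\kappa t$. If their bits
agree, the player of weight $u$ saves $v(m_v-\kappa)\ge\gamma/4$ by moving. If
they differ, the other player saves $u(\kappa-m_u)\ge\gamma/4$. All costs are
at most $4c(z)$, so an $\alpha$-equilibrium requires $\gamma\le16\eps c(z)$.
Lemma~\ref{lem:affine} now gives $|R_c-1|\le896\eps$. For $\eps\le1/1792$ this
yields $\Lambda(c)\le1+3584\eps\le\alpha^{3584}$.

Next let $h=z/(49\alpha^3)$, $W=z-h$ and $n=\lfloor12\alpha^2\rfloor$, so that
$nh\le W/(4\alpha)$. Suppose that $c(z)>4\alpha c(W)$. Take one heavy player of
weight $W$ and $n$ light players of weight $h$. Each light player has her own
link with the heavy player, on the same side, with cost $c(t)/c(z)$. One more
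link, with cost $4\alpha t/W$, has the heavy player on one side and all light
players on the other. A light player pays at most $2$ if she agrees with the
heavy player, and at least $4\alpha$ otherwise. So in an $\alpha$-equilibrium
all players agree. The heavy player then pays at least $n$, and would pay at
most $n/(4\alpha)+5\alpha<n/\alpha$ after moving. This is a contradiction.

Hence $F(z)\ge hc(W)\ge zc(z)/(196\alpha^4)$. Since
$F(z)/(zc(z))\le R_c(w,z)\le2$, we get $\Lambda(c)\le392\alpha^4$. For
$\eps\ge1/1792$ this is at most a fixed power of $\alpha$. Finally, let $\alpha$
decrease to $\alpha^*(\CC)$.
\end{proof}

\appendix
\section{Technical Lemmas}

For nondecreasing affine costs, $R_c$ is identically $1$. We need a stable
version of this fact. Its first step is the classical bound for the distance of
a function from its chord; see Whitney~\cite{Whi57}.

\begin{lemma}\label{lem:affine}
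Let $c$ be nondecreasing, and suppose that
$|c(y)-2c(y-h)+c(y-2h)|\le\delta c(y)$ whenever $0<3h\le y$. Then
$|R_c(w,z)-1|\le56\delta$ for all $0<w\le z$.
\end{lemma}
\begin{proof}
Fix $z$ and put $\rho=\delta c(z)$. For $y\le z$, let $\ell_y$ be the affine
function that agrees with $c$ at $y/2$ and $y$, and let $s(y)$ be its slope.

\emph{Chords.} Let $f=c-\ell_y$, and let $\mu$ be the supremum of $|f|$ on
$[y/2,y]$. For an interior point $t$, let $h$ be its distance to the nearer
endpoint. Then $t+h\ge3h$, so $|f(t+h)-2f(t)+f(t-h)|\le\rho$. One of the values
$f(t\pm h)$ is zero. Hence $2|f(t)|\le\mu+\rho$, and so $\mu\le\rho$.

\emph{Slopes.} Let $2y/3\le y'\le y$. The functions $\ell_y$ and $\ell_{y'}$
differ by at most $\rho$ at $y/2$ and at $y'$, since at each of these points one
of them equals $c$. The two points are at least $y/6$ apart, so
$|s(y)-s(y')|\le12\rho/y$. Summing along $z,\frac23z,\frac49z,\dots$ gives
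\begin{equation}\label{eq:slopes}
 |s(y)-s(z)|\le36\rho/y\qquad\text{for all }y\le z.
\end{equation}

\emph{Averages.} Now let $f=c-\ell_z$. By~\eqref{eq:slopes},
$|f(y)-f(y/2)|\le18\rho$ for $y\le z$. Therefore $|f|\le(1+18i)\rho$ on
$[2^{-i-1}z,\,2^{-i}z]$, for every $i\ge0$. This bound is nonincreasing in the
argument, and its average over $(0,z]$ is $19\rho$. So the average of $|f|$ over
$[z-w,z]$ is at most $19\rho$. Put $e(w,z)=wc(z)-\int_{z-w}^zc(t)\,dt$. Since
$f(z)=0$,
\[
 \big|e(w,z)-s(z)w^2/2\big|\le19\rho w.
\]
The same argument with $w$ in place of $z$ gives
$|e(w,w)-s(w)w^2/2|\le19\rho w$. Together with~\eqref{eq:slopes}, this yields
$|e(w,w)-e(w,z)|\le56\rho w$. The lemma follows, because
$R_c(w,z)-1=(e(w,w)-e(w,z))/(wc(z))$.
\end{proof}

\end{document}
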